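\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ol}{\overline}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\git}{\sslash}
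\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\ord}{ord}

\title[A short proof of compatibility on Shimura varieties]{A short proof of compatibility for canonical $\ell$-adic local systems on adjoint Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(G,X)$ be a Shimura datum such that every $\QQ$-simple factor of $G^{\ad}$ has real rank at least $2$. Klevdal and Patrikis proved that the canonical $G^{\ad}(\QQ_\ell)$-local systems on the associated Shimura varieties extend to a common integral model, where their Frobenius classes are rational and independent of $\ell$. We give a simpler proof. It keeps their two principal inputs, Drinfeld's companions and Margulis superrigidity, and replaces the remaining steps by short classical arguments. It needs no ramification criterion along arithmetic curves, no Galois cohomology, no irreducible tori, and no prior integrality theorem for special points.
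\end{abstract}

\maketitle

\section{Introduction}

The cohomology of a smooth projective family over a variety $S$, defined over a number field, gives an $\ell$-adic local system on $S$ for every prime $\ell$. These local systems are compatible: away from $\ell$ they extend to a single integral model, and their characteristic polynomials of Frobenius are rational and independent of $\ell$. A Shimura variety also carries a local system for every $\ell$, defined by its tower of level structures. Outside abelian type there is in general no known family that would explain their compatibility. Klevdal and Patrikis \cite{KP} nevertheless proved it, after projection to the adjoint group. The purpose of this paper is to simplify their proof.

Throughout, $(G,X)$ is a Shimura datum, $H=G^{\ad}$, and $K_0\subset G(\A_f)$ is a neat compact open subgroup. We assume:
\begin{itemize}
\item $Z_G(\QQ)$ is discrete in $Z_G(\A_f)$;
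\item every $\QQ$-simple factor of $H$ has real rank at least $2$.
\end{itemize}
We write $\Sh_{K_0}$ for the canonical model over the reflex field $E(G,X)$. The result is easiest to state for Galois representations.

\begin{thm}[Klevdal--Patrikis; see Corollary \ref{cor:points}]\label{thm:pointsintro}
Let $F\supset E(G,X)$ be a number field, let $y\in\Sh_{K_0}(F)$, and let $\rho_{\ell,y}\colon\Gal_F\to H(\QQ_\ell)$ be the representations attached to $y$. There is an integer $N(y)$ such that, for every $\ell$ and every finite place $w\nmid N(y)\ell$ of $F$, the representation $\rho_{\ell,y}$ is unramified at $w$, and the semisimple class of $\rho_{\ell,y}(\Frob_w)$ is a point of $[H\git H](\QQ)$ independent of $\ell$.
\end{thm}

\begin{rmk}
\begin{enumerate}
\item In abelian type, compatibility follows from Kisin's work on points modulo $p$ \cite{Kisin}.
\item The theorem has since been extended to $F$-isocrystals by Huryn, Kedlaya, Klevdal and Patrikis \cite{HKKP}, and from $H$ to $G$ by Patrikis \cite{Patrikis}. Both papers use \cite{KP}, as does the construction of canonical lifts by Bakker, Shankar and Tsimerman \cite{BST}.
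\item Madapusi and Youcis \cite{MY} obtain independence of $\ell$ at $\mu$-ordinary points by another route, from canonical lifts constructed with integral $p$-adic Hodge theory. For exceptional groups they take the extension of the local systems from \cite{KP}.
\end{enumerate}
\end{rmk}

Theorem \ref{thm:pointsintro} is a specialization of the main theorem of \cite{KP}. Let $S$ be a geometrically connected component of $\Sh_{K_0}$, with field of definition $E$. Let $\rho_\ell\colon\pi_1(S)\to H(\QQ_\ell)$ be the adjoint projection of the canonical $\ell$-adic local system, whose definition is recalled in \S\ref{ss:canonical}.

\begin{thm}[{\cite[Theorems 1.3 and 3.10]{KP}}; see Theorem \ref{thm:main}]\label{thm:mainintro}
There are an integer $N$ and a smooth model $\cS$ of $S$ over $\cO_E[1/N]$ with the following properties.
\begin{enumerate}
\item For every $\ell$, the representation $\rho_\ell$ factors through $\pi_1(\cS[1/\ell])$.
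\item For every closed point $z\in\cS$ there is a point of $[H\git H](\QQ)$ that equals the semisimple class of $\rho_\ell(\Frob_z)$ for every $\ell$ different from the residue characteristic of $z$.
\end{enumerate}
\end{thm}

We now describe the proof. Its outline is due to Klevdal and Patrikis, who build on the method of Esnault and Groechenig \cite{EG}. Fix a large prime $p$ and a place $v\mid p$ of $E$. On the fiber at $v$, the local system $\rho_2$ has an $\ell$-adic companion. This companion lifts to characteristic zero, where superrigidity identifies it with $\tau\circ\rho_\ell$ for an automorphism $\tau$ of $H_{\Qb_\ell}$. A special point whose Frobenius generates a dense subgroup of a maximal torus then shows that $\tau$ is inner. We use the theorems of Drinfeld and Margulis in the same forms as \cite{KP}. The simplification lies in the three steps that occupy most of that paper.

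\begin{itemize}
\item \emph{Extension to the integral model.} In \cite[Proposition 2.3]{KP} this rests on a theorem of Petrov \cite{Petrov}, a study of inertia along arithmetic curves, and Drinfeld's ramification criterion \cite[Corollary 5.2]{Dr12}. We compare $\rho_\ell$ with the companion on $\pi_1(S_{E_v})$, where both are defined from the start. Their equality up to $\tau$ already contains the extension (Proposition \ref{prop:uptotau}). The starting case $\ell=2$ follows from a commutator identity, a global form of the centralizer argument of \cite{Petrov} and \cite{KP}.

\item \emph{The special point.} In \cite[\S3.3]{KP} one constructs pairwise non-isomorphic irreducible tori, following \cite{PRap}. One then twists them by a Galois cohomology class, using \cite{KMS} and the Hasse principle, to make the Hodge cocharacter dominant at a given place. We apply Hilbert irreducibility once, in $\Lie H$, to get a torus whose Galois group contains the Weyl group, and we move the place instead of the torus. Such special points go back to Chai and Oort \cite{CO}, and the change of place is used in \cite{BST} to show that the $\mu$-ordinary locus is nonempty. We observe that the Weyl group action also gives the density of Frobenius directly (Proposition \ref{prop:special}), by a valuation argument of the kind familiar from Serre's Frobenius tori. No Mumford--Tate group has to be computed, and no unramifiedness condition has to be arranged.

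\item \emph{Good reduction of the special point.} Here \cite{KP} cites the integrality theorem of Pila, Shankar and Tsimerman \cite{PST}. We use instead the relation behind Grothendieck's local monodromy theorem. At a point reducing into the boundary, Frobenius has a nontrivial power of $p$ as an eigenvalue, whereas at our special point its eigenvalues have absolute value $1$ (Lemma \ref{lem:goodred}).
\end{itemize}

Section \ref{s:abstract} contains the arguments that apply to any superrigid local system, and \S\ref{s:shimura} verifies their hypotheses for Shimura varieties. No result of \cite{KP} is assumed.

\subsection{Notation}
We take $\Qb\subset\CC$ and write $\Gal_F$ for the absolute Galois group of a field $F$. We usually omit base points of fundamental groups; $\pi_1^t$ is the tame fundamental group, and $\Frob_z$ is a geometric Frobenius element at a closed point $z$. The reciprocity map $\rec$ sends uniformizers to geometric Frobenii. For an algebraically closed field $\Omega$ of characteristic zero and $h\in H(\Omega)$, we write $[h]$ for the image of $h$ in the GIT quotient $[H\git H](\Omega)$ for conjugation. Thus $[h]$ records the conjugacy class of the semisimple part of $h$. Character and cocharacter groups are written $X^\bullet$ and $X_\bullet$. Adjoint groups are connected and semisimple.

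\section{Abstract arguments: compatible systems from a superrigid representation}\label{s:abstract}

\begin{lem}\label{lem:normal}
Let $M$ be an adjoint group over an algebraically closed field $\Omega$. Let $\Delta$ be a normal subgroup of a group $\Pi$, and let $\rho\colon\Pi\to M(\Omega)$ be a homomorphism such that $\rho(\Delta)$ is Zariski-dense.
\begin{enumerate}
\item If $\rho'\colon\Pi\to M(\Omega)$ is a homomorphism that agrees with $\rho$ on $\Delta$, then $\rho'=\rho$.
\item If $J$ is a normal subgroup of $\Pi$ and $\rho(J\cap\Delta)=1$, then $\rho(J)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
The centralizer of $\rho(\Delta)$ is trivial. In (1) it contains $\rho(g)^{-1}\rho'(g)$ for every $g\in\Pi$. In (2) it contains $\rho(J)$, because $[J,\Delta]\subset J\cap\Delta$.
\end{proof}

In this section $H$ is any adjoint group over $\QQ$, and $S$ is any smooth, geometrically connected, quasi-projective variety over a number field $E\subset\CC$. By resolution of singularities and spreading out, there are an integer $N$, a smooth projective scheme $\ol{\cS}$ over $\cO_E[1/N]$ with geometrically connected fibers, and a relative strict normal crossings divisor $D\subset\ol{\cS}$, such that $\cS=\ol{\cS}\setminus D$ has generic fiber $S$. Put $\Gamma=\pi_1^{\mathrm{top}}(S(\CC))$.

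\begin{assumption}\label{ass:rigid}
The group $\Gamma$ is embedded in $H(\QQ)$ as a Zariski-dense subgroup, and for every prime $\ell$ the following hold.
\begin{enumerate}[(a)]
\item We are given a continuous homomorphism $\rho_\ell\colon\pi_1(S)\to H(\QQ_\ell)$ whose restriction to $\Gamma$ is conjugate to the inclusion.
\item Every homomorphism $\Gamma\to H(\Qb_\ell)$ with Zariski-dense image is the restriction of an automorphism of the algebraic group $H_{\Qb_\ell}$.
\item A small loop around any component of $D(\CC)$ has infinite order in $\Gamma$.
\end{enumerate}
\end{assumption}

We keep this assumption for the rest of the section. The compact group $\rho_2(\pi_1(S))$ has an open pro-$2$ subgroup, so only finitely many primes divide its order. \textbf{We enlarge $N$ so that it is divisible by $2$ and by all of these primes.}

Fix a place $v\nmid N$ of $E$, with completed local ring $\cO_v$ and residue field $\kappa$ of characteristic $p$. Put
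\[
\Delta=\pi_1(S_{\ol{E}_v}),\qquad \Pi=\pi_1(S_{E_v}),\qquad \Pi_v=\pi_1(\cS_{\cO_v}).
\]
Then $\Delta$ is the profinite completion of $\Gamma$ and is normal in $\Pi$. The map $\Pi\to\Pi_v$ is surjective, since $\cS_{\cO_v}$ is normal. We use two known theorems about these groups.

\begin{thm}[Grothendieck; {\cite[Exp.~XIII, \S2]{SGA1}, \cite[Appendix A]{LO}}]\label{thm:sp}
The map $\pi_1(\cS_\kappa)\to\Pi_v$ identifies $\Pi_v$ with $\pi_1^t(\cS_\kappa)$. The group $\Delta$ maps onto the geometric subgroup $\pi_1^t(\cS_{\ol\kappa})$, and this surjection is an isomorphism on maximal prime-to-$p$ quotients.\footnote{The first assertion is often stated for a separably closed residue field, but its proof does not need this. By Abhyankar's lemma, the covers on either side are the finite \'etale covers of the prime-to-$p$ root stacks of $(\ol{\cS},D)$. These stacks are proper, so Grothendieck's existence theorem applies.}
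\end{thm}

\begin{thm}[Drinfeld]\label{thm:comp}
Let $\ell\neq p$, and let $\iota\colon\Qb_2\to\Qb_\ell$ be an isomorphism of fields. Let $r\colon\pi_1^t(\cS_\kappa)\to H(\Qb_2)$ be continuous with Zariski-dense image. Then there is a continuous homomorphism $r'\colon\pi_1^t(\cS_\kappa)\to H(\Qb_\ell)$ with Zariski-dense image such that
\[
[r'(\Frob_z)]=\iota[r(\Frob_z)]\qquad\text{for all closed points }z\in\cS_\kappa.
\]
\end{thm}

With $\pi_1$ in place of $\pi_1^t$, this is \cite[Proposition 1.3.1 and Theorem 1.4.1]{Dr18}, which rests on L.~Lafforgue's Langlands correspondence; the case $\ell=2$ is included. That $r'$ is again tame is the standard complement used in \cite{EG}. Tameness can be tested on curves \cite[Theorem 4.4]{KS}, and on a curve compatible local systems have matching semisimplified local monodromy \cite[Th\'eor\`eme 9.8]{De73}.

\begin{prop}\label{prop:uptotau}
For every $\ell\neq p$, the representation $\rho_\ell|_\Pi$ factors through $\Pi_v$. Moreover, for every isomorphism $\iota\colon\Qb_2\to\Qb_\ell$ there is an automorphism $\tau$ of $H_{\Qb_\ell}$ such that
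\begin{equation}\label{eq:tau}
[\tau(\rho_\ell(\Frob_z^n))]=\iota[\rho_2(\Frob_z^n)]
\end{equation}
for all closed points $z\in\cS_\kappa$ and all $n\geq1$.
\end{prop}

\begin{proof}
Let $J=\ker(\Pi\to\Pi_v)$. The group $\rho_2(\Delta)$ has order prime to $p$, so $\rho_2(J\cap\Delta)=1$ by Theorem \ref{thm:sp}. Lemma \ref{lem:normal}(2) gives $\rho_2(J)=1$. Hence $\rho_2$ is a representation of $\Pi_v=\pi_1^t(\cS_\kappa)$ with Zariski-dense image.

Let $r'$ be its companion from Theorem \ref{thm:comp}, viewed as a representation of $\Pi$ that is trivial on $J$. The Zariski closure of $r'(\Delta)$ is normal in $H_{\Qb_\ell}$. The quotient by it is abelian, since $\Gal_\kappa$ has dense image there, and so it is trivial. Thus $r'(\Delta)$ is Zariski-dense, and by continuity so is $r'(\Gamma)$.

By Assumption \ref{ass:rigid}(a) and (b), there is an automorphism $\tau$ with $r'=\tau\circ\rho_\ell$ on $\Gamma$. This equality holds on $\Delta$ by continuity, and on $\Pi$ by Lemma \ref{lem:normal}(1). Therefore $\rho_\ell(J)=1$, and \eqref{eq:tau} holds for $n=1$. It follows for all $n$ because the power maps of $H$ descend to $[H\git H]$.
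\end{proof}

To remove $\tau$ we need a single point of $S$ over a $p$-adic field. For a finite extension $k/E_v$, call $\sigma\in\Gal_k$ a \emph{Frobenius power} if it acts on the residue field of $\ol k$ as a positive power of geometric Frobenius. A point $y\in S(k)$ gives a map $y_*\colon\Gal_k\to\Pi$, well defined up to conjugacy.

\begin{assumption}\label{ass:point}
There are a finite extension $k/E_v$, a point $y\in S(k)$, a Frobenius power $\sigma\in\Gal_k$, a maximal torus $T\subset H$, and an element $t\in T(\QQ)$ such that:
\begin{enumerate}[(a)]
\item $\rho_\ell(y_*\sigma)$ is conjugate to $t$ for every $\ell\neq p$;
\item $T(\RR)$ is compact;
\item the powers of $t$ are Zariski-dense in $T$.
\end{enumerate}
\end{assumption}

\begin{lem}\label{lem:goodred}
Under Assumption \ref{ass:point}, the point $y$ extends to $\cS(\cO_k)$.
\end{lem}

\begin{proof}
By properness, $y$ extends to $\ol{\cS}(\cO_k)$. Suppose that its reduction $z$ lies on $D$. Let $R$ be the henselization of $\ol{\cS}_{\cO_k}$ at $z$, and let $U\subset\Spec R$ be the complement of $D$. Then $y$ factors through $U$, and $\rho_2$ defines a representation of $\pi_1(U)$ by Proposition \ref{prop:uptotau}. The components $D_1,\dots,D_d$ of $D$ through $z$ have generic points of characteristic zero, so all covers of $U$ are tame along them. Abhyankar's lemma \cite[Exp.~XIII, 5.3]{SGA1} gives an exact sequence
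\[
1\to\prod_{i=1}^d\ \prod_{\ell\neq p}\ZZ_\ell(1)\to\pi_1(U)\to\Gal_{\kappa(z)}\to1,
\]
in which the $i$-th factor is the image of the inertia group along $D_i$.

Let $u\in H(\QQ_2)$ be the image under $\rho_2$ of a topological generator of the first factor. Up to conjugacy, the inertia group along $D_1$ is topologically generated by a small loop around a component of $D(\CC)$. So $u$ has infinite order, by Assumption \ref{ass:rigid}(a) and (c). Conjugation on the left-hand term is through the cyclotomic character. Hence $g=\rho_2(y_*\sigma)^{-1}$ satisfies $gug^{-1}=u^{p^n}$ for some $n\geq1$.

Choose $m\geq1$ with $u^m$ close to $1$. Then $\log(u^m)$ is a nonzero eigenvector of $\Ad(g)$ with eigenvalue $p^n$. But $g$ is conjugate to $t^{-1}$, and all eigenvalues of $\Ad(t^{-1})$ have complex absolute value $1$ because $T(\RR)$ is compact. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:compatible}
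Under Assumption \ref{ass:point}, for every closed point $z\in\cS_\kappa$ the class $[\rho_\ell(\Frob_z)]$ lies in $[H\git H](\QQ)$ and is independent of $\ell\neq p$.
\end{prop}

\begin{proof}
Let $\ell$, $\iota$ and $\tau$ be as in Proposition \ref{prop:uptotau}. By Lemma \ref{lem:goodred}, the image of $y_*\sigma$ in $\Pi_v$ is conjugate to a positive power of Frobenius at the reduction of $y$. Since $t$ is rational, \eqref{eq:tau} gives
\[
[\tau(t)]=\iota[t]=[t].
\]
The elements $t$ and $\tau(t)$ are semisimple, so they are conjugate. After composing $\tau$ with an inner automorphism, which does not affect \eqref{eq:tau}, we may assume $\tau(t)=t$. Then $\tau$ fixes the maximal torus $T_{\Qb_\ell}$ pointwise, by Assumption \ref{ass:point}(c). It therefore acts trivially on the root datum, so it is inner. We conclude that
\[
[\rho_\ell(\Frob_z)]=\iota[\rho_2(\Frob_z)]\qquad\text{for all $z$, all $\ell\neq p$, and all $\iota$}.
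\]
The case $\ell=2$ says that $[\rho_2(\Frob_z)]$ is fixed by every automorphism of the field $\Qb_2$, so it is $\QQ$-rational. For general $\ell$ the right side is then this same rational point.
\end{proof}

\section{The case of Shimura varieties}\label{s:shimura}

\subsection{Canonical models and local systems}\label{ss:canonical}
We return to the hypotheses of the introduction and recall the standard constructions; see \cite{De79}, \cite{Milne} and \cite[\S4]{CK}. The tower $\Sh=\varprojlim_K\Sh_K$ of canonical models has complex points $G(\QQ)\backslash(X\times G(\A_f))$. Because $K_0$ is neat and $Z_G(\QQ)$ is discrete, $\Sh\to\Sh_{K_0}$ is a pro-\'etale $K_0$-torsor.

Choose a point $s=[x_0,a]\in\Sh(\CC)$ above the component $S$. The monodromy of the torsor is a homomorphism $\rho\colon\pi_1(S,s)\to K_0$, and $\rho_\ell$ is its projection to $H(\QQ_\ell)$. If $y\in S(F)$ and $\tilde y\in\Sh(\ol F)$ lies above $y$, then up to conjugacy $\rho\circ y_*$ is determined by
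\begin{equation}\label{eq:monodromy}
\sigma\tilde y=\tilde y\cdot\rho(y_*\sigma),\qquad\sigma\in\Gal_F.
\end{equation}

Let $X^+$ be the connected component of $X$ containing $x_0$, and let $G(\QQ)_+$ be its stabilizer in $G(\QQ)$. The map $x\mapsto[x,a]K_0$ identifies $S(\CC)$ with $\Gamma\backslash X^+$, where $\Gamma=G(\QQ)_+\cap aK_0a^{-1}$. The group $\Gamma$ is torsion-free and is the fundamental group of $S(\CC)$. It embeds in $H(\QQ)$ as an arithmetic subgroup. Since $[\gamma^{-1}x_0,a]=[x_0,a]\cdot a^{-1}\gamma a$, we have
\begin{equation}\label{eq:topological}
\rho(\gamma)=a^{-1}\gamma a,\qquad\gamma\in\Gamma.
\end{equation}

Finally, suppose that the homomorphism $h_x$ attached to a point $x\in X$ factors through a $\QQ$-torus $\tilde T\subset G$. Let $\mu\in X_\bullet(\tilde T)$ be its Hodge cocharacter, and let $F$ be a number field over which $\mu$ is defined. The reciprocity law defining the canonical model says that $[x,a]$ is algebraic, and that
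\begin{equation}\label{eq:reciprocity}
\sigma[x,a]=[x,\,N_{F/\QQ}(\mu(b))_f\cdot a]
\end{equation}
whenever $\sigma\in\Gal_F$ has image $\rec(b)$ in $\Gal_F^{\mathrm{ab}}$, for an idele $b\in\A_F^\times$. The subscript $f$ denotes the finite part.

\subsection{Integral models}\label{ss:integral}
Choose $(\ol{\cS},D)$ and $N$ for $S$ as in \S\ref{s:abstract}, with $N$ divisible by $2$ and by the primes dividing the order of $\rho_2(\pi_1(S))$. Multiply $N$ also by the finitely many primes $p$ for which $H_{\QQ_p}$ is not quasi-split. We will prove the theorem for this $N$ and for $\cS=\ol{\cS}\setminus D$.

\begin{thm}[Margulis {\cite[Theorem VIII.3.4(a)]{Margulis}}]\label{thm:margulis}
Let $H_1$ be a $\QQ$-simple adjoint group of real rank at least $2$, and let $\Gamma_1\subset H_1(\QQ)$ be an arithmetic subgroup. Let $M$ be a simple adjoint group over an algebraically closed field $\Omega$ of characteristic zero. Then every homomorphism $\Gamma_1\to M(\Omega)$ with Zariski-dense image is the restriction of an algebraic homomorphism $H_{1,\Omega}\to M$.\footnote{Margulis obtains the algebraic homomorphism over an extension of $\Omega$. It is defined over $\Omega$, because it carries the Zariski-dense set $\Gamma_1$ of $\Omega$-points to $\Omega$-points.}
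\end{thm}

\begin{prop}\label{prop:rigid}
Assumption \ref{ass:rigid} holds for $S$.
\end{prop}

\begin{proof}
The group $\Gamma$ is Zariski-dense by the Borel density theorem \cite[Theorem 4.10]{PlR}, and (a) is \eqref{eq:topological}.

For (b), write $H=\prod_iH_i$ with each $H_i$ $\QQ$-simple. The groups $\Gamma_i=\Gamma\cap H_i(\QQ)$ are arithmetic and normal in $\Gamma$, and their product has finite index. Let $f\colon\Gamma\to H(\Qb_\ell)$ have Zariski-dense image, and let $f_M$ be its projection to a simple factor $M$ of $H_{\Qb_\ell}$. The Zariski closure of each $f_M(\Gamma_i)$ is normal in $M$, so for some $i$ it is all of $M$. Theorem \ref{thm:margulis} gives an algebraic homomorphism $H_{\Qb_\ell}\to H_{i,\Qb_\ell}\to M$ that agrees with $f_M$ on $\Gamma_i$. By Lemma \ref{lem:normal}(1), the two agree on $\Gamma$. Thus $f$ extends to an endomorphism of $H_{\Qb_\ell}$. This endomorphism is surjective, and so it is an automorphism because $H$ is adjoint.

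For (c), take a small holomorphic disc meeting $D(\CC)$ transversally, and only at its center. If the loop around the center had finite order in $\Gamma$, it would be trivial, and the punctured disc would lift to $X^+$. In the Harish-Chandra realization, $X^+$ is a bounded convex domain in a complex vector space (Hermann's convexity theorem, see \cite{Wolf}). The lift is bounded, so it extends across the center. Its value there is the mean of its values on a circle, and so lies in $X^+$. The center of the disc would then lie in $S(\CC)$, a contradiction.
\end{proof}

\subsection{Construction of special points}
It remains to verify Assumption \ref{ass:point}. We use Hilbert's irreducibility theorem with weak approximation, in the following form (\cite{Ekedahl}; see also \cite[\S\S3.2--3.5]{Serre}).

\begin{thm}\label{thm:hilbert}
Let $U$ be a nonempty open subvariety of an affine space over $\QQ$, and let $Y\to U$ be finite \'etale with $Y$ geometrically irreducible. Let $L$ be a number field and $p$ a prime. Then the points $A\in U(\QQ)$ for which $\Gal_L$ acts transitively on the fiber $Y_A(\Qb)$ are dense in $U(\RR)\times U(\QQ_p)$.
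\end{thm}

Fix a number field $L\supset E$ over which $H$ is split.

\begin{lem}\label{lem:torus}
For every prime $p\nmid N$ there is a maximal torus $T\subset H$ such that:
\begin{enumerate}
\item $T(\RR)$ is compact, and the adjoint projection of $h_x$ factors through $T_\RR$ for some $x\in X^+$;
\item $T_{\QQ_p}$ lies in a Borel subgroup $B_p$ defined over $\QQ_p$;
\item $\Gal_L$ acts transitively on the Borel subgroups of $H_{\Qb}$ containing $T$, and its image in $\Aut(X^\bullet(T))$ is the Weyl group $W$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U$ be the regular semisimple locus in $\fh=\Lie H$. Let $Y$ be the variety of pairs $(A,B)$, where $B$ is a Borel subgroup and $A\in U\cap\Lie B$. The map $Y\to U$ is finite \'etale. Its fiber over $A$ is the set of Borel subgroups containing the maximal torus $Z_H(A)$. Since $Y$ is open in a vector bundle over the flag variety, it is geometrically irreducible.

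Let $T_\infty\subset H_\RR$ be a maximal torus through which the adjoint projection of $h_{x_0}$ factors. It centralizes $h_{x_0}(i)$, which defines a Cartan involution, so $T_\infty(\RR)$ is compact. Let $T_p\subset H_{\QQ_p}$ be a maximal torus contained in a Borel subgroup over $\QQ_p$. The map $(g,A)\mapsto\Ad(g)A$ on $H\times\Lie T_\infty$, and likewise for $T_p$, is submersive where $A$ is regular. Hence the $H(\RR)^+$-conjugates of the regular elements of $\Lie T_\infty$ form a nonempty open subset of $U(\RR)$, where $H(\RR)^+$ is the identity component. Similarly, the $H(\QQ_p)$-conjugates of the regular elements of $\Lie T_p$ form a nonempty open subset of $U(\QQ_p)$.

By Theorem \ref{thm:hilbert}, some $A\in U(\QQ)$ lies in both open sets and has $\Gal_L$ acting transitively on its fiber. Put $T=Z_H(A)$. Then (2) holds, and (1) holds because $H(\RR)^+$ preserves $X^+$. Since $H_L$ is split, $\Gal_L$ acts on $X^\bullet(T)$ through $W$. It is transitive on the Weyl chambers, so its image is $W$.
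\end{proof}

\begin{prop}\label{prop:special}
Assumption \ref{ass:point} holds at every place $v\nmid N$ of $E$.
\end{prop}

\begin{proof}
Let $p$ be the residue characteristic of $v$, and take $T$, $x$ and $B_p$ from Lemma \ref{lem:torus}. Condition (b) of Assumption \ref{ass:point} holds by construction. The homomorphism $h_x$ factors through the preimage $\tilde T\subset G$ of $T$. Let $\mu\in X_\bullet(\tilde T)$ be its Hodge cocharacter, and put $y=[x,a]K_0\in S(\Qb)$. Choose a number field $F\supset E$ over which $\mu$ and $y$ are defined.

\emph{Step 1: the place.} Choose a Borel subgroup $B\supset T$ of $H_{\Qb}$ for which $\mu$ is dominant, and an embedding $j\colon\Qb\to\Qb_p$ inducing $v$. By Lemma \ref{lem:torus}(3), after composing $j$ with an element of $\Gal_L$ we may assume that $j$ carries $B$ to $B_p$. The new embedding still induces $v$, because $L\supset E$. We use $j$ to identify characters and cocharacters over $\Qb$ and over $\Qb_p$.

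Let $k$ be the completion of $F$ at the place induced by $j$, and put
\[
\nu=\sum_{\phi\colon k\to\Qb_p}{}^\phi\mu,
\]
the sum being over $\QQ_p$-embeddings. Since $B_p$ is defined over $\QQ_p$, every summand is dominant. Hence
\begin{equation}\label{eq:positive}
\langle\alpha,\nu\rangle\geq\langle\alpha,\mu\rangle\qquad\text{for every $B$-positive root $\alpha$}.
\end{equation}

\emph{Step 2: the Frobenius element.} Regard $p\in k^\times$ as an idele $b$ of $F$, and let $\sigma_0\in\Gal_k$ lift its image under the local reciprocity map. Then $\sigma_0$ is a Frobenius power, and
\[
N_{F/\QQ}(\mu(b))_f=\nu(p)\in\tilde T(\QQ_p)\subset\tilde T(\A_f).
\]
The subgroup $C=\tilde T(\A_f)\cap aK_0a^{-1}$ is compact and open, so $\tilde T(\QQ)\backslash\tilde T(\A_f)/C$ is a finite group. We can therefore find $m\geq1$ and $\tilde t\in\tilde T(\QQ)$ such that
\[
c=\tilde t\,\nu(p)^m\in C.
\]
Put $\sigma=\sigma_0^m$. Since $\tilde t$ fixes $x$, the reciprocity law \eqref{eq:reciprocity} gives
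\[
\sigma[x,a]=[x,\tilde t^{-1}ca]=[x,ca]=[x,a]\cdot a^{-1}ca.
\]
By \eqref{eq:monodromy}, $\rho(y_*\sigma)$ is conjugate to $c$. For $\ell\neq p$, the $\ell$-component of $c$ is $\tilde t$. So condition (a) holds with $t$ the image of $\tilde t$ in $T(\QQ)$. The $p$-component of $c$ lies in a compact group, on which all characters take unit values. Thus
\begin{equation}\label{eq:valuation}
\ord_p\chi(t)=-m\langle\chi,\nu\rangle\qquad\text{for all }\chi\in X^\bullet(T).
\end{equation}

\emph{Step 3: density.} Let $V\subset X^\bullet(T)_\QQ$ be the span of the characters that are trivial on $t$. Condition (c) says that $V=0$. The space $V$ is orthogonal to $\nu$ by \eqref{eq:valuation}. It is stable under $\Gal_\QQ$ because $t$ is rational, and so it is stable under $W$ by Lemma \ref{lem:torus}(3).

As a $W$-module, $X^\bullet(T)_\QQ$ is a direct sum of pairwise non-isomorphic irreducible modules, one spanned by each irreducible component of the root system. So if $V\neq0$, then $V$ contains one of these components. Being Galois-stable, it then contains all roots of some $\QQ$-simple factor of $H$. By the axioms of a Shimura datum, $\mu$ is nontrivial on this factor, so some $B$-positive root $\alpha\in V$ has $\langle\alpha,\mu\rangle>0$. Then $\langle\alpha,\nu\rangle>0$ by \eqref{eq:positive}, which contradicts the orthogonality. Hence $V=0$.
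\end{proof}

The main theorem now follows.

\begin{thm}\label{thm:main}
Let $(G,X)$ be a Shimura datum such that $Z_G(\QQ)$ is discrete in $Z_G(\A_f)$ and every $\QQ$-simple factor of $H=G^{\ad}$ has real rank at least $2$. Let $K_0$ be a neat compact open subgroup, let $S$ be a geometrically connected component of $\Sh_{K_0}$, and let $N$ and $\cS$ be as in \S\ref{ss:integral}.
\begin{enumerate}
\item For every $\ell$, the representation $\rho_\ell$ factors through $\pi_1(\cS[1/\ell])$.
\item For all primes $\ell,\ell'$ and every closed point $z\in\cS[1/\ell\ell']$, the classes $[\rho_\ell(\Frob_z)]$ and $[\rho_{\ell'}(\Frob_z)]$ are the same point of $[H\git H](\QQ)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Propositions \ref{prop:rigid} and \ref{prop:special}, the results of \S\ref{s:abstract} apply at every place $v\nmid N$. By Proposition \ref{prop:uptotau}, the finite \'etale covers of $S$ cut out by $\rho_\ell$ are unramified at the generic point of the fiber of $\cS$ over each $v\nmid N\ell$. Since $\cS[1/\ell]$ is regular, purity of the branch locus \cite[Exp.~X, 3.1]{SGA1} gives (1). Part (2) is Proposition \ref{prop:compatible} at the place $v$ below $z$.
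\end{proof}

\begin{cor}\label{cor:points}
Theorem \ref{thm:pointsintro} holds.
\end{cor}

\begin{proof}
The geometric component $S$ containing $y$ is stable under $\Gal_F$, so $F\supset E$ and $y\in S(F)$. By definition, $\rho_{\ell,y}=\rho_\ell\circ y_*$. Choose a multiple $N(y)$ of $N$ such that $y$ extends to $\cS(\cO_F[1/N(y)])$. For $w\nmid N(y)\ell$, Theorem \ref{thm:main}(1) shows that $\rho_{\ell,y}$ is unramified at $w$. The element $\Frob_w$ maps to $\Frob_z^n$, where $z$ is the reduction of $y$ at $w$ and $n=[\kappa(w):\kappa(z)]$. The claim follows from Theorem \ref{thm:main}(2).
\end{proof}

\begin{thebibliography}{HKKP25}

\bibitem[BST24]{BST}
B.~Bakker, A.~N. Shankar, and J.~Tsimerman, \emph{Integral canonical models of exceptional Shimura varieties}, arXiv:2405.12392.

\bibitem[CK16]{CK}
A.~Cadoret and A.~Kret, \emph{Galois-generic points on Shimura varieties}, Algebra Number Theory \textbf{10} (2016), 1893--1934.

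\bibitem[CO12]{CO}
C.-L. Chai and F.~Oort, \emph{Abelian varieties isogenous to a Jacobian}, Ann. of Math. (2) \textbf{176} (2012), 589--635.

\bibitem[Del73]{De73}
P.~Deligne, \emph{Les constantes des \'equations fonctionnelles des fonctions $L$}, Modular functions of one variable II, Lecture Notes in Math. 349, Springer, 1973, 501--597.

\bibitem[Del79]{De79}
P.~Deligne, \emph{Vari\'et\'es de Shimura: interpr\'etation modulaire, et techniques de construction de mod\`eles canoniques}, Proc. Sympos. Pure Math. XXXIII, Part 2, Amer. Math. Soc., 1979, 247--289.

\bibitem[Dri12]{Dr12}
V.~Drinfeld, \emph{On a conjecture of Deligne}, Mosc. Math. J. \textbf{12} (2012), 515--542.

\bibitem[Dri18]{Dr18}
V.~Drinfeld, \emph{On the pro-semisimple completion of the fundamental group of a smooth variety over a finite field}, Adv. Math. \textbf{327} (2018), 708--788.

\bibitem[Eke90]{Ekedahl}
T.~Ekedahl, \emph{An effective version of Hilbert's irreducibility theorem}, S\'eminaire de Th\'eorie des Nombres, Paris 1988--1989, Progr. Math. 91, Birkh\"auser, 1990, 241--249.

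\bibitem[EG18]{EG}
H.~Esnault and M.~Groechenig, \emph{Cohomologically rigid local systems and integrality}, Selecta Math. (N.S.) \textbf{24} (2018), 4279--4292.

\bibitem[HKKP25]{HKKP}
J.~Huryn, K.~S. Kedlaya, C.~Klevdal, and S.~Patrikis, \emph{Compatibility of $F$-isocrystals on adjoint Shimura varieties}, arXiv:2505.04492.

\bibitem[KS10]{KS}
M.~Kerz and A.~Schmidt, \emph{On different notions of tameness in arithmetic geometry}, Math. Ann. \textbf{346} (2010), 641--668.

\bibitem[Kis17]{Kisin}
M.~Kisin, \emph{Mod $p$ points on Shimura varieties of abelian type}, J. Amer. Math. Soc. \textbf{30} (2017), 819--914.

\bibitem[KMS22]{KMS}
M.~Kisin, K.~Madapusi Pera, and S.~W. Shin, \emph{Honda--Tate theory for Shimura varieties}, Duke Math. J. \textbf{171} (2022), 1559--1614.

\bibitem[KP23]{KP}
C.~Klevdal and S.~Patrikis, \emph{Compatibility of canonical $\ell$-adic local systems on adjoint Shimura varieties}, arXiv:2303.03863 (numbering as in the revised version).

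\bibitem[LO10]{LO}
M.~Lieblich and M.~Olsson, \emph{Generators and relations for the \'etale fundamental group}, Pure Appl. Math. Q. \textbf{6} (2010), 209--243.

\bibitem[MY26]{MY}
K.~Madapusi and A.~Youcis, \emph{On canonicity for integral models of Shimura varieties with hyperspecial level}, arXiv:2604.06442.

\bibitem[Mar91]{Margulis}
G.~A. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Ergeb. Math. Grenzgeb. (3) 17, Springer, 1991.

\bibitem[Mil05]{Milne}
J.~S. Milne, \emph{Introduction to Shimura varieties}, Harmonic analysis, the trace formula, and Shimura varieties, Clay Math. Proc. 4, Amer. Math. Soc., 2005, 265--378.

\bibitem[Pat25]{Patrikis}
S.~Patrikis, \emph{Compatibility of canonical $\ell$-adic local systems on Shimura varieties, II}, arXiv:2504.00305.

\bibitem[Pet20]{Petrov}
A.~Petrov, \emph{Geometrically irreducible $p$-adic local systems are de Rham up to a twist}, arXiv:2012.13372.

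\bibitem[PST21]{PST}
J.~Pila, A.~N. Shankar, and J.~Tsimerman, \emph{Canonical heights on Shimura varieties and the Andr\'e--Oort conjecture}, with an appendix by H.~Esnault and M.~Groechenig, arXiv:2109.08788.

\bibitem[PR94]{PlR}
V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory}, Pure Appl. Math. 139, Academic Press, 1994.

\bibitem[PR01]{PRap}
G.~Prasad and A.~S. Rapinchuk, \emph{Irreducible tori in semisimple groups}, Internat. Math. Res. Notices (2001), no.~23, 1229--1242.

\bibitem[Ser08]{Serre}
J.-P. Serre, \emph{Topics in Galois theory}, second ed., A K Peters, 2008.

\bibitem[SGA1]{SGA1}
A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[Wol72]{Wolf}
J.~A. Wolf, \emph{Fine structure of Hermitian symmetric spaces}, Symmetric spaces, Pure Appl. Math. 8, Dekker, 1972, 271--357.

\end{thebibliography}
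\end{document}
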